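\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\pff}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\can}{\overline{\rule{2.5mm}{0mm}\rule{0mm}{4pt}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
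\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\title[Explicit triality]{Explicit triality and the structure of trialitarian triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct trialitarian triples from quaternion algebras over biquadratic \'etale algebras, in such a way that triality permutes the three quadratic subalgebras. In characteristic $2$, every trialitarian triple is obtained in this way. In every other characteristic, the construction gives all triples that do not consist of three division algebras, but it misses the generic triple: the generic algebra of degree $8$ with orthogonal involution of trivial discriminant has no stable quadratic subfield.
\end{abstract}

\maketitle

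\section{Introduction}

Central simple algebras of degree $8$ with a quadratic pair of trivial discriminant come in threes. If $\cA_1$ is such an algebra with quadratic pair over a field $F$, its Clifford algebra has two components $\cA_2$ and $\cA_3$ of the same nature, and the triality theorem states that
\begin{equation}\label{star}
\C(\cA_i)\simeq\cA_j\times\cA_k\quad\text{whenever }\{i,j,k\}=\{1,2,3\}.\tag{$\star$}
\end{equation}
In characteristic different from $2$, this is \cite[(42.3)]{KMRT}. In characteristic $2$, it is the main theorem of Dolphin and Qu\'eguiner-Mathieu \cite{DQ}, whose canonical quadratic pair on the Clifford algebra gives a meaning to \eqref{star}. Barry and Tignol \cite{BT} have since given another treatment, through compositions of quadratic spaces, and Ruether \cite{Ru1,Ru2} has extended the theory to arbitrary base schemes.

These theorems relate the three algebras to one another, but they do not say what the algebras are. An explicit answer is known for small Schur indices. If two of the three algebras have index at most $2$, there are four quaternion algebras such that
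\begin{equation}\label{starstar}
\cA_1\in(Q_1\otimes Q_2)\boxplus(Q_3\otimes Q_4),\tag{$\star\star$}
\end{equation}
and $\cA_2$, $\cA_3$ are given by the two other ways of pairing them. This is due to Qu\'eguiner-Mathieu and Tignol \cite[(6.2)]{QT} in characteristic different from $2$, building on \cite{De} and \cite[Prop.~6.6]{QSZ}, and it is \cite[Thm.~5.6]{DQ} in characteristic $2$. Certain triples of index $4$ that include a split algebra are described by transfers in \cite{MQT}. An orthogonal sum is never a division algebra, so \eqref{starstar} cannot hold in general.

The purpose of this paper is to remove the restriction on the indices wherever this can be done. We replace $Q_1,\dots,Q_4$ by a single quaternion algebra $Q$ over a biquadratic \'etale algebra $L$, with split norm $N_{L/F}(Q)$. To each of the three quadratic subalgebras $K_i\subset L$ we attach, by explicit formulas, an algebra with quadratic pair
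\[\cA_i=\boxplus_b\,N_{L/K_i}(Q),\]
where $b$ is an auxiliary bilinear form, the same for all $i$. Theorem~\ref{thm:explicit} shows that these algebras satisfy \eqref{star}. We call such triples \emph{quaternionic}, and we prove the following.
\begin{enumerate}[(1)]
\item In characteristic $2$, every trialitarian triple is quaternionic (Theorem~\ref{thm:structure}). This sharpens the triality theorem of \cite{DQ} to a formula for all three algebras, and reproves \eqref{star} without octonions.
\item In characteristic different from $2$, a triple is quaternionic as soon as one of its algebras is not a division algebra. Every triple becomes quaternionic over an extension of degree $1$ or $3$ (Theorem~\ref{thm:structure}).
\item In every characteristic different from $2$, there are triples that are not quaternionic (Theorem~\ref{thm:generic}).
\end{enumerate}
Thus the description is valid for all triples over all fields of characteristic $p$ if and only if $p=2$.

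A triple turns out to be quaternionic exactly when one of its algebras contains a suitable quadratic subalgebra of symmetric elements. In characteristic $2$ the involutions are symplectic, and a theorem of Becher, Grenier-Boley and Tignol \cite{BGT} provides such a subalgebra. Their theorem covers orthogonal and unitary involutions in degree $4$ and symplectic involutions in degree $8$. Statement (3), which is the hardest part of the paper, shows that it has no analogue for orthogonal involutions in degree $8$. Since the subalgebra exists over a cubic extension, the obstruction must be one that odd degree extensions can destroy. We obtain it from $R$-equivalence, using ideas of Merkurjev \cite{Me} and Gille \cite{Gi}. As a consequence, we get adjoint groups of type $^1D_4$ with no proper nontrivial semisimple subgroup and no nontrivial rational point of finite order, see Corollary~\ref{cor:group}. Groups of type $^3D_4$ and $^6D_4$ with few subgroups were found by Garibaldi and Gille \cite{GG}.

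After some preliminaries, we introduce twisted orthogonal sums in \S\ref{sec:sums}. Statements (1) and (2) are proved in \S\ref{sec:triality}, statement (3) in \S\ref{sec:generic}, and its consequences in \S\ref{sec:app}.

\section{Preliminaries}

Our reference for involutions and quadratic pairs is \cite{KMRT}, and for quadratic forms \cite{Lam}. We write $F_s$ for a separable closure of the field $F$ and $\Gamma_F$ for its Galois group. A subscript $s$ denotes scalar extension to $F_s$. Objects over an \'etale algebra which is not a field are understood componentwise.

\subsection{Quadratic pairs and trialitarian triples}

An element $\ell$ with $\ell+\sigma(\ell)=1$ in an algebra with involution \emph{determines} the semi-trace $x\mapsto\Trd(\ell x)$. Let $(V,q)$ be a nonsingular quadratic space of even dimension, with polar form $b_q$. We identify $\End(V)$ with $V\otimes V$ by $(v\otimes v')(x)=v\,b_q(v',x)$. The adjoint quadratic pair is given by $\sigma_q(v\otimes v')=v'\otimes v$ and $f_q(v\otimes v)=q(v)$, and we write $\Ad_q=(\End(V),\sigma_q,f_q)$. Similarly, $\Ad_b$ is the algebra with involution adjoint to a bilinear form $b$.

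The Clifford algebra $\C(\cA)$ of $\cA=(A,\sigma,f)$ comes with a linear map $c\colon A\to\C(\cA)$ and an involution $\underline\sigma$. For $\cA=\Ad_q$ it is the even Clifford algebra $\C_0(V)$, and $c(v\otimes v')=vv'$. In degree $8$, it also carries the canonical semi-trace of \cite[Def.~3.3]{DQ}. We only need its description in the split case \cite[Prop.~3.6]{DQ}: it is determined by $ee'$, for any $e,e'\in V$ with $b_q(e,e')=1$.

A \emph{trialitarian triple} is a triple $(\cA_1,\cA_2,\cA_3)$ of algebras of degree $8$ with quadratic pair such that $\C(\cA_1)\simeq\cA_2\times\cA_3$ as algebras with quadratic pair. Every $\cA_1$ of degree $8$ and trivial discriminant belongs to such a triple. By \cite[Thm.~4.12]{DQ}, any permutation of a trialitarian triple is again one.

\subsection{Norms and algebras of degree $4$}\label{sub:norms}

Let $K\subset L$ be \'etale $F$-algebras with $L$ free over $K$, and let $Q$ be an Azumaya $L$-algebra. The norm $N_{L/K}(Q)$ is the $K$-algebra defined by descent as follows. Over $F_s$, its component at a primitive idempotent of $K_s$ is the tensor product of the components of $Q_s$ that lie above this idempotent, and $\Gamma_F$ acts through its action on $Q_s$. Norms are transitive, and they apply equally to algebras with involution.

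Suppose $L/K$ is quadratic and $Q$ is a quaternion algebra, with conjugation $\can$. We always endow $N_{L/K}(Q)$ with the quadratic pair of \cite[\S15.B]{KMRT}. On a component $Q_1\otimes Q_2$ over $F_s$, its involution is $\can\otimes\can$, and its semi-trace is determined by $\ell\otimes1$, or equally by $1\otimes\ell$, for any quaternion $\ell$ of trace $1$. By \cite[(15.7)]{KMRT}, the functors $N$ and $\C$ are inverse equivalences between quaternion algebras over quadratic \'etale $K$-algebras and $K$-algebras of degree $4$ with quadratic pair. We use this in the following concrete form.

\begin{lem}\label{lem:deg4}
Let $(U,q)$ be a nonsingular quadratic space of dimension $4$ over $F_s$. Write $\C_0(U)=Q_1\times Q_2$, with central idempotents $z_1,z_2$. The canonical involution is the conjugation on each $Q_j$, and $uz_1=z_2u$ for $u\in U$. There is an isomorphism of algebras with quadratic pair $Q_1\otimes Q_2\to\Ad_q$ under which $p_1\otimes p_2$ acts by
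\[u\mapsto p\,u\,\overline p,\quad\text{where }p=p_1+p_2.\]
\end{lem}

\begin{proof}
We may take $(U,q)=(M_2(F_s),\det)$. The map $u\mapsto\left(\begin{smallmatrix}0&u\\ \overline u&0\end{smallmatrix}\right)$ identifies the full Clifford algebra with $M_2(M_2(F_s))$, and $Q_1$, $Q_2$ with the diagonal blocks. This gives the first assertions, and shows that $pu\overline p$ is the element $p_1u\overline{p_2}$ of $U$. The adjoint of $u\mapsto p_1u\overline{p_2}$ is $u\mapsto\overline{p_1}up_2$. Finally, if $\ell$ has trace $1$, the semi-trace determined by $\ell\otimes1$ sends $u\otimes u$ to $b_q(\ell u,u)=\Trd(\ell u\overline u)=q(u)$.
\end{proof}

This isomorphism is compatible with similitudes. It therefore descends to an isomorphism $N_{L/K}(\C(\mathcal D))\simeq\mathcal D$ for every $K$-algebra with quadratic pair $\mathcal D$ of degree $4$, where $L$ is the centre of $\C(\mathcal D)$. Since $N$ is fully faithful, any presentation $\mathcal D=N_{L/K}(Q)$ is of this form, for an identification $Q=\C(\mathcal D)$.

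\section{Twisted orthogonal sums}\label{sec:sums}

In this section, $\cA=(A,\sigma,f)$ is an $F$-algebra of degree $8$ with quadratic pair. The following terminology is taken from \cite{BGT}.

\begin{defi}
An \'etale subalgebra $K\subset A$ is \emph{neat} if $K\subset\Sym(A,\sigma)$ and $A$ is a free $K$-module.
\end{defi}

Let $K$ be a neat quadratic subalgebra, with nontrivial automorphism $\iota$. Let $D$ be its centralizer in $A$, and put
\[D'=\{y\in A\mid yx=\iota(x)y\text{ for all }x\in K\},\qquad W=D'\cap\Skew(A,\sigma).\]
Write $\cA_s=\Ad_q$ for a quadratic space $(V,q)$ over $F_s$. The primitive idempotents of $K_s$ are the projections of an orthogonal decomposition $V=U\perp U'$ into nonsingular subspaces of dimension $4$. We have
\[D_s=\End(U)\times\End(U'),\qquad D'_s=(U\otimes U')\oplus(U'\otimes U).\]
The quadratic pairs adjoint to $q|_U$ and $q|_{U'}$ descend to a quadratic pair $(\tau,g)$ on the $K$-algebra $D$. It satisfies $\tau=\sigma|_D$, and $f=T_{K/F}\circ g$ on $\Sym(D,\tau)$. We set $\mathcal D=(D,\tau,g)$.

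The space $W_s$ is spanned by the elements $u\wedge u'=u\otimes u'-u'\otimes u$, with $u\in U$ and $u'\in U'$, and is isomorphic to $U\otimes U'$. The algebra $N_{K/F}(D)_s=\End(U)\otimes\End(U')$ acts on it by
\begin{equation}\label{eq:action}
(d\otimes d')\cdot w=(d+d')\,w\,\sigma(d+d'),\quad\text{so that}\quad(d\otimes d')\cdot(u\wedge u')=d(u)\wedge d'(u').
\end{equation}
The first formula is symmetric in $U$ and $U'$, so this action descends to $F$. For $w,w'\in W$, put $b(w,w')=\Trd_D(w\sigma(w'))$. Since
\[(u\wedge u')\,\sigma(r\wedge r')=b_q(u',r')\,u\otimes r+b_q(u,r)\,u'\otimes r',\]
the form $b$ takes its values in $F$, and
\begin{equation}\label{eq:form}
b(u\wedge u',r\wedge r')=b_q(u,r)\,b_q(u',r').
\end{equation}
Hence the action on $W$ is an isomorphism $N_{K/F}(D,\tau)\simeq\Ad_b$. The next proposition shows that $\cA$ can be rebuilt from these data.

\begin{prop}\label{prop:sum}
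Let $K$ be a quadratic \'etale $F$-algebra and $\mathcal D=(D,\tau,g)$ a $K$-algebra of degree $4$ with quadratic pair. Suppose given a bilinear space $(W,b)$ over $F$ and an isomorphism $N_{K/F}(D,\tau)\simeq\Ad_b$. Up to isomorphism, there is a unique $F$-algebra of degree $8$ with quadratic pair that contains $K$ as a neat subalgebra and gives rise to these data.
\end{prop}

\begin{proof}
In the situation above we have $A=D\oplus D'$, and multiplication identifies $W_K=K\otimes_FW$ with $D'$. This space is a module over $K\otimes_FN_{K/F}(D)=D\otimes_K{}^\iota D$, and carries the $K$-bilinear extension $b_K$ of $b$. For $d,d'\in D$, $y,y'\in W_K$, $x\in K$ and $w\in W$, we have
\begin{equation}\label{eq:formulas}
\begin{aligned}
d\,y\,d'&=\bigl(d\otimes{}^\iota\tau(d')\bigr)\cdot y,\\
\sigma(d+xw)&=\tau(d)-\iota(x)w,\\
\Trd_D(d\,yy')&=b_K\bigl(dy,\sigma(y')\bigr),\\
f(d+y)&=T_{K/F}(g(d))\quad\text{if }d+y\text{ is symmetric}.
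\end{aligned}
\end{equation}
The first formula follows from \eqref{eq:action}, and the next two from the definitions of $W$ and $b$. The last one holds because a symmetric element of $D'_s$ has the form $y_0+\sigma(y_0)$ with $y_0\in U\otimes U'$, and $\Trd(y_0)=0$. The trace form of $D$ is nondegenerate, so these formulas determine the product, the involution and the semi-trace. This proves uniqueness.

For existence, we use \eqref{eq:formulas} to define a product, a map $\sigma$ and a map $f$ on $D\oplus W_K$. The required properties can be checked over $F_s$. There, $\mathcal D_s=\Ad_{q_1}\times\Ad_{q_2}$ for some quadratic spaces $(U,q_1)$ and $(U',q_2)$. The module $W_s$ is isomorphic to $U\otimes U'$, and $b$ is a multiple of $b_{q_1}\otimes b_{q_2}$, since both forms have the same adjoint involution. After scaling $q_2$, we may assume $b=b_{q_1}\otimes b_{q_2}$. By \eqref{eq:action} and \eqref{eq:form}, the data are then those of $\Ad_{q_1\perp q_2}$. So the structure we have defined becomes isomorphic to $\Ad_{q_1\perp q_2}$ over $F_s$.
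\end{proof}

\begin{defi}
The algebra with quadratic pair of Proposition~\ref{prop:sum} is denoted by $\boxplus_b\,\mathcal D$, and is called a \emph{twisted orthogonal sum}.
\end{defi}

\begin{remark}
A form $b$ as above exists if and only if $N_{K/F}(D)$ is split, and it is then unique up to a scalar. For $K=F\times F$, the algebras $\boxplus_b\,\mathcal D$ are the orthogonal sums of the two components of $\mathcal D$, in the sense of \cite[Def.~5.2]{DQ}. The form $b$ singles out one member of this set.
\end{remark}

\section{Explicit triality}\label{sec:triality}

\subsection{Quaternionic triples}

\begin{defi}
A \emph{quaternionic datum} $(L,Q,b)$ over $F$ consists of a Galois $F$-algebra $L$ whose group is a Klein group $\{1,\gamma_1,\gamma_2,\gamma_3\}$, a quaternion $L$-algebra $Q$, and a bilinear space $(W,b)$ over $F$ with an isomorphism $N_{L/F}(Q,\can)\simeq\Ad_b$. For $i\in\{1,2,3\}$, we let $K_i=L^{\gamma_i}$ and
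\[\cA_i(L,Q,b)=\boxplus_b\,N_{L/K_i}(Q).\]
A triple is \emph{quaternionic} if, for some datum, its $i$-th member is isomorphic to $\cA_i(L,Q,b)$ for each $i$.
\end{defi}

The definition makes sense because $N_{K_i/F}N_{L/K_i}=N_{L/F}$. When $L=F^4$, the algebra $Q$ is a product of four quaternion $F$-algebras, and we recover the triples of shape \eqref{starstar}. Our first result is an explicit form of the triality theorem.

\begin{thm}\label{thm:explicit}
Let $F$ be an arbitrary field.
\begin{enumerate}[(1)]
\item For every quaternionic datum and for $\{i,j,k\}=\{1,2,3\}$, there is an isomorphism of algebras with quadratic pair
\[\C\bigl(\cA_i(L,Q,b)\bigr)\simeq\cA_j(L,Q,b)\times\cA_k(L,Q,b).\]
\item A trialitarian triple is quaternionic if and only if one of its algebras contains a neat quadratic subalgebra. In that case, all three do.
\end{enumerate}
\end{thm}

Both parts come from one computation. Let $\cA$, $K$, $\mathcal D$, $W$, $b$ and $V=U\perp U'$ be as in \S\ref{sec:sums}. Let $Q=\C(\mathcal D)$, with centre $L$, so that $\mathcal D=N_{L/K}(Q)$ by \S\ref{sub:norms}. Write
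\[\C_0(U)=Q_1\times Q_2,\qquad\C_0(U')=Q_3\times Q_4,\]
and let $z_j$ be the unit of $Q_j$. Then $Q_s=Q_1\times\dots\times Q_4$, and $\Gamma_F$ permutes the four factors, preserving the partition $12|34$.

\begin{lem}\label{lem:clifford}
The discriminant of $\cA$ is trivial if and only if $\Gamma_F$ also preserves each of the partitions $13|24$ and $14|23$. In that case, the permutations
\[\gamma_1=(12)(34),\qquad\gamma_2=(13)(24),\qquad\gamma_3=(14)(23)\]
descend to automorphisms of $L$, the triple $(L,Q,b)$ is a quaternionic datum, and
\[\cA\simeq\cA_1(L,Q,b),\qquad\C(\cA)\simeq\cA_2(L,Q,b)\times\cA_3(L,Q,b).\]
\end{lem}

\begin{proof}
We view $\C_0(U)$ and $\C_0(U')$ as commuting subalgebras of $\C(\cA)_s=\C_0(V)$. Multiplication embeds their tensor product in $\C_0(V)$. The two inclusions send $c_D(d)$ to $c_A(d)$, for $d$ in $\End(U)$ or $\End(U')$. They are therefore compatible with the canonical involutions and with the action of $\Gamma_F$. Put
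\[\varepsilon=z_1z_3+z_2z_4,\qquad\varepsilon'=1-\varepsilon=z_1z_4+z_2z_3.\]
A vector of $U$ exchanges $z_1$ and $z_2$ and commutes with $z_3$ and $z_4$, and similarly for $U'$. So $v\varepsilon=\varepsilon'v$ for all $v\in V$, and $\varepsilon$, $\varepsilon'$ are the primitive central idempotents of $\C_0(V)$. The discriminant is trivial if and only if $\Gamma_F$ fixes them. This proves the first assertion.

Assume this condition holds. Then $\Gamma_F$ permutes the indices through the Klein group. This group is abelian and simply transitive, so it descends to a group of automorphisms that makes $L$ a Galois algebra. We have $K_1=K$, and $\cA\simeq\cA_1(L,Q,b)$ by Proposition~\ref{prop:sum}. By symmetry, it remains to identify $B=\varepsilon\,\C(\cA)$, with its canonical quadratic pair, with $\cA_2(L,Q,b)$.

The algebra $B_s$ has degree $8$. It contains $Q_1Q_3\simeq Q_1\otimes Q_3$ and $Q_2Q_4\simeq Q_2\otimes Q_4$, whose units $z_1z_3$ and $z_2z_4$ are complementary symmetric idempotents. Each of these idempotents has rank at least $4$, hence exactly $4$. So they span a subalgebra which descends to a neat copy of $K_2$ in $B$, and its centralizer over $F_s$ is
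\[(Q_1\otimes Q_3)\times(Q_2\otimes Q_4)=N_{L/K_2}(Q)_s.\]
This identification respects the involutions and the Galois actions. Choose $e,e'\in U$ with $b_q(e,e')=1$. Then $ee'=\ell_1+\ell_2$, where $\ell_j\in Q_j$ has trace $1$. The canonical semi-trace of $B_s$ is determined by $\varepsilon ee'=(\ell_1\otimes1,\ell_2\otimes1)$. Hence the centralizer of $K_2$ is $N_{L/K_2}(Q)$ as an algebra with quadratic pair.

Let $(W_B,b_B)$ be the bilinear space attached to $K_2\subset B$. By Proposition~\ref{prop:sum}, it suffices to find an isometry $W\to W_B$ of $N_{L/F}(Q)$-modules. Define
\[\varphi\colon W_s\to B_s,\qquad\varphi(u\wedge u')=\varepsilon\,uu'.\]
Since $uu'=-u'u$, we have $\varphi(w)=\varepsilon\,c(\pi w)$ for either of the primitive idempotents $\pi$ of $K_s$. So $\varphi$ is defined over $F$. The element $uu'$ is skew-symmetric and satisfies $uu'z_1z_3=z_2z_4uu'$, so $\varphi$ maps $W$ into $W_B$.

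Take $p_j\in Q_j$, and put $p=p_1+p_2$ and $p'=p_3+p_4$. By Lemma~\ref{lem:deg4} and \eqref{eq:action}, the element $p_1\otimes p_2\otimes p_3\otimes p_4$ sends $u\wedge u'$ to $pu\overline p\wedge p'u'\overline{p'}$. The image of this vector under $\varphi$ is
\[\varepsilon\,pp'\,uu'\,\underline\sigma(pp')=d\,\varphi(u\wedge u')\,\underline\sigma(d),\qquad\text{where }d=\varepsilon pp'=p_1p_3+p_2p_4.\]
By \eqref{eq:action} for $B$, this is the result of letting $(p_1\otimes p_3)\otimes(p_2\otimes p_4)$ act on $\varphi(u\wedge u')$. So $\varphi$ is $N_{L/F}(Q)$-linear. Finally,
\[\varphi(u\wedge u')\,\underline\sigma\bigl(\varphi(r\wedge r')\bigr)=\varepsilon\,uu'r'r=\varepsilon\,(ur)(u'r').\]
The component of this element in $Q_1\otimes Q_3$ has reduced trace
\[\Trd_{Q_1}(z_1ur)\,\Trd_{Q_3}(z_3u'r')=b_q(u,r)\,b_q(u',r'),\]
because $ur+\overline{ur}=b_q(u,r)$. By \eqref{eq:form}, the map $\varphi$ preserves the forms. It is thus injective, and it is bijective since both spaces have dimension $16$.
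\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
(1) After renumbering the $\gamma_i$, we may assume $i=1$. Apply Lemma~\ref{lem:clifford} to $\cA_1(L,Q,b)$ and $K_1$, identifying $Q$ with $\C(N_{L/K_1}(Q))$ as in \S\ref{sub:norms}. The three partitions correspond to $K_1$, $K_2$ and $K_3$, so $\Gamma_F$ preserves each of them.

(2) The algebra $\cA_i(L,Q,b)$ contains the neat subalgebra $K_i$. Conversely, suppose the first algebra of a trialitarian triple contains a neat quadratic subalgebra. Its discriminant is trivial, so the triple is quaternionic by Lemma~\ref{lem:clifford}, after exchanging $\gamma_2$ and $\gamma_3$ if necessary. The other cases follow, since both trialitarian and quaternionic triples are stable under permutations.
\end{proof}

\subsection{The structure theorem}

We use the following result of Becher, Grenier-Boley and Tignol \cite[Thm.~7.4]{BGT}, valid over any field $F$: \emph{an $F$-algebra of degree $8$ with symplectic involution, or of degree $4$ with unitary involution, contains a tensor product of two quadratic \'etale $F$-algebras which consists of symmetric elements and over which it is free.}

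\begin{thm}\label{thm:structure}
Let $(\cA_1,\cA_2,\cA_3)$ be a trialitarian triple over $F$.
\begin{enumerate}[(1)]
\item If $F$ has characteristic $2$, the triple is quaternionic.
\item If one of the three algebras is not a division algebra, the triple is quaternionic.
\item In all cases, the triple becomes quaternionic over an extension of degree $1$ or $3$, and also over an extension of degree $1$ or $2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:explicit}, we have to find a neat quadratic subalgebra.

(1) The involution of $\cA_1$ is symplectic, so the result just quoted applies. Either quadratic factor is neat. We may now assume that the characteristic is not $2$.

(2) Let $(A,\sigma)$ be a member of the triple that is not a division algebra. Then $\sigma$ is adjoint to a hermitian form of even rank over a division algebra with orthogonal involution. Diagonalize this form and write it as a sum of two forms of equal rank. The two projections span a neat quadratic subalgebra.

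(3) By (2), we may assume that $\cA_1=(A,\sigma)$ is a division algebra, so $F$ is infinite. Skew-symmetric elements with separable reduced characteristic polynomial form a nonempty open set, so there is such an element $x$ over $F$. Then $F[x^2]$ is a neat subalgebra of dimension $4$. The group $\Gamma_F$ acts on the three partitions of its four primitive idempotents into two pairs, and has an orbit of size $1$ or $3$. Over the corresponding extension, one partition is invariant, and it defines a neat quadratic subalgebra. Finally, $A$ contains a quadratic subfield by Rowen's theorem \cite{Ro}, see also \cite[Cor.~7.7]{BGT}, and (2) applies over this subfield.
\end{proof}

\begin{remark}
In characteristic $2$, the neat subalgebra is found in $\cA_1$ itself. Neither Lemma~\ref{lem:clifford} nor Theorem~\ref{thm:explicit}(1) uses the triality theorem, so we obtain a new proof of \eqref{star} in this case.
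\end{remark}

\section{The generic triple in characteristic different from $2$}\label{sec:generic}

Throughout this section, $k$ is an algebraically closed field of characteristic different from $2$. Let $q_0$ be the hyperbolic form on $k^8=\Pi_1\perp\dots\perp\Pi_4$, where the plane $\Pi_j$ has a hyperbolic basis $(e_j,e'_j)$. Put $\sM=\End(k^8)$, and denote the adjoint involution by $*$. The group $\SO=\SO(q_0)(k)$ acts by conjugation on $\sM$ and on $\cV=\sM\times\sM$. Let
\[F=k(\cV)^{\SO},\qquad\cU=\bigl(\sM\otimes k(\cV)\bigr)^{\SO}.\]
Thus $\cU$ is the algebra of equivariant rational maps from $\cV$ to $\sM$. The two projections $X$ and $Y$ lie in $\cU$ and generate $\sM\otimes k(\cV)$. So some monomials in $X$ and $Y$ form a $k(\cV)$-basis of this algebra, and they form an $F$-basis of $\cU$. Hence $\cU$ is a central simple $F$-algebra of degree $8$, and $*$ induces an orthogonal involution $\sigma$ on it. The discriminant of $\sigma$ is trivial, because $\det(X-X^*)$ is the square of the Pfaffian, which is $\SO$-invariant. We call the trialitarian triple of $(\cU,\sigma)$ the \emph{generic triple}.

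\begin{thm}\label{thm:generic}
The algebra $(\cU,\sigma)$ contains no neat quadratic subalgebra. Hence the generic triple is not quaternionic.
\end{thm}

The idea of the proof is as follows. A neat quadratic subalgebra of $\cU$ would give a polynomial formula that produces a symmetric square-central element in every algebra with involution of trivial discriminant. All values of this formula are $R$-equivalent similitudes. If the algebra has a neat biquadratic subalgebra, the formula can be degenerated to a generator of one of the three quadratic subalgebras. The index of that subalgebra is the same however we number them, so the three generators are $R$-equivalent. An example shows that they need not be.

The specialization of generic elements goes back to Amitsur \cite{Am}, and the degeneration is a variant of the fixed point method of \cite{RY}. We give all the arguments directly, so no theory of $R$-equivalence is needed.

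\subsection{A quadratic form and its multipliers}\label{sub:test}

The example in this subsection is modelled on Gille's \cite{Gi}. It rests on a property of triquadratic extensions discovered by Shapiro, Tignol and Wadsworth \cite{STW}; see \cite{BR} for a recent construction.

Let $M=k(a,u_1,u_2,u_3)$ be a rational function field. Let $\Gamma\simeq(\mz/2)^3$ be generated by the automorphisms $\rho_1,\rho_2,\rho_3$, where $\rho_i$ sends $u_i$ to $a/u_i$ and fixes the other variables. Put $E=M^\Gamma$ and $d_i=(u_i-a/u_i)^2\in E$. Then $M=E(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3})$, and $a$ is the norm of $u_i\in E(\sqrt{d_i})$.

\begin{lem}\label{lem:norm}
We have $a\notin E^{\times2}\cdot N_{M/E}(M^\times)$.
\end{lem}

\begin{proof}
The group $\Gamma$ acts on the factorial ring $R=k[a^{\pm1},u_1^{\pm1},u_2^{\pm1},u_3^{\pm1}]$. For $\eta\in\{0,1\}^3$, let $v_\eta$ be the valuation of $M$ which assigns to a Laurent polynomial the least weight of its monomials, where $a$ has weight $1$ and $u_i$ has weight $\eta_i$. Composition with $\rho_i$ replaces $\eta_i$ by $1-\eta_i$, so $\Gamma$ permutes these eight valuations simply transitively. The homomorphism
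\[\nu=\sum_\eta v_\eta=v_0\circ N_{M/E}\colon M^\times\to\mz\]
is $\Gamma$-invariant.

If $r\in R^\times$, then $v_\eta(r)=n+\sum n_i\eta_i$ for some integers $n,n_i$. So for each $i$, the sum of $v_\eta(r)$ over the four $\eta$ with $\eta_i=0$ is even, and $\nu(r)$ is even as well. Next, let $\pi$ be a prime of $R$ such that $\rho(\pi)=r\pi$ for some $\rho\neq1$ in $\Gamma$ and some $r\in R^\times$. Choose $i$ such that $\rho$ moves $u_i$. Then
\[\nu(\pi)=\sum_{\eta_i=0}\bigl(v_\eta(\pi)+v_\eta(\rho(\pi))\bigr)\equiv\sum_{\eta_i=0}v_\eta(r)\equiv0\pmod2.\]

Suppose $a=x^2N_{M/E}(m)$, with $x\in E^\times$ and $m\in M^\times$. Every prime of $R$ occurs in $N_{M/E}(m)$ with even multiplicity. So on each free $\Gamma$-orbit of primes, the multiplicities in $m$ have an even sum. Units and the remaining primes have even $\nu$, hence $\nu(m)$ is even. But $\nu(m)=v_0(a)-2v_0(x)$ is odd.
\end{proof}

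Over $\Omega=E((t_1))((t_2))((t_3))$, consider the algebra and the group
\[\Delta=(t_1,d_1)\otimes(t_2,d_2)\otimes(t_3,d_3),\qquad H=\Omega^{\times2}\cdot\Nrd(\Delta^\times).\]

\begin{lem}\label{lem:H}
We have $a\notin H$.
\end{lem}

\begin{proof}
The algebra $\Delta$ is the division ring of iterated twisted Laurent series over $M$ in commuting variables $j_1,j_2,j_3$, where $j_i^2=t_i$ and $j_im=\rho_i(m)j_i$ for $m\in M$. Every nonzero element is the product of a monomial $mj_1^{n_1}j_2^{n_2}j_3^{n_3}$ and a principal unit. Principal units are squares by Hensel's lemma. Since $\Nrd(j_i)=t_i^4$ and $\Nrd(m)=N_{M/E}(m)$, we get $H=\Omega^{\times2}\cdot N_{M/E}(M^\times)$. An element of $E$ which is a square in $\Omega$ is a square in $E$, so Lemma~\ref{lem:norm} applies.
\end{proof}

Write $\pff d=\langle1,-d\rangle$, and let $(P,q)$ be the $8$-dimensional quadratic space over $\Omega$ given by
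\[q=\pff{d_1d_2d_3}\perp\langle-t_1\rangle\pff{d_1}\perp\langle-t_2d_1\rangle\pff{d_2}\perp\langle-t_3d_1d_2\rangle\pff{d_3}.\]
It is anisotropic by Springer's theorem on complete fields. It is Witt equivalent to
\[\pff{t_1}\pff{d_1}\perp\langle d_1\rangle\pff{t_2}\pff{d_2}\perp\langle d_1d_2\rangle\pff{t_3}\pff{d_3}.\]
So its discriminant is trivial, and its Clifford invariant is the class of $\Delta$.

The quaternion algebras $(a,d_i)$ are split, hence so is $(a,d_1d_2d_3)$. Each of the four planes in the definition of $q$ is thus similar to the norm form of a quadratic extension of $\Omega$ that contains an element $u$ of norm $a$. The map $\xi\mapsto u\overline\xi$ on such a plane is self-adjoint, with square $a$ and trace $0$. Let $y\in\End(P)$ be the sum of these four maps. Let $y'$ be the identity on the first two planes and its opposite on the last two. Then $y$ and $y'$ are commuting self-adjoint maps with
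\[y^2=a,\qquad y'^2=1.\]
Over $\Omega_s$, their joint eigenspaces are four mutually orthogonal planes.

The next lemma is a special case of the easy half of Merkurjev's description of $R$-equivalence \cite{Me}.

\begin{lem}\label{lem:path}
Let $h\in\End(P)[\lambda]$ be a polynomial with self-adjoint coefficients such that $h^2=\chi\in\Omega[\lambda]$. If $\chi(0)\chi(1)\neq0$, then $\chi(1)/\chi(0)\in H$.
\end{lem}

\begin{proof}
Over $\Omega(\lambda)$, the map $h$ is a similitude, so $q\simeq\langle\chi\rangle q$. Let $p$ be a monic irreducible polynomial that occurs in $\chi$ with odd multiplicity, and let $\alpha$ be a root of $p$. Taking second residues at $p$ shows that $q$ is hyperbolic over $\Omega(\alpha)$. So this field splits $\Delta$, and norms from it are reduced norms from $\Delta$, see \cite[\S2.6]{GS}. Hence
\[p(1)/p(0)=N_{\Omega(\alpha)/\Omega}\bigl((\alpha-1)/\alpha\bigr)\in H.\]
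The quotient $\chi(1)/\chi(0)$ is a product of such terms and a square.
\end{proof}

\subsection{Square-central covariants}

Define elements of $\SO$, acting by scalars on the planes $\Pi_1,\dots,\Pi_4$, by
\[x_1=\diag(1,1,-1,-1),\qquad x_2=\diag(1,-1,1,-1),\qquad x_3=x_1x_2.\]
For $\eta\in\{0,1\}^2$, let $\sM_\eta\subset\sM$ and $\cV_\eta\subset\cV$ be the subspaces on which conjugation by $x_i$ acts as $(-1)^{\eta_i}$ for $i=1,2$.

Let $\sT\subset\SO$ be the diagonal torus, whose element $(\tau_1,\dots,\tau_4)$ multiplies $e_j$ by $\tau_j$ and $e'_j$ by $\tau_j^{-1}$. Let $\sW\subset\SO$ be the group of permutations of the basis generated by the exchanges $e_j\leftrightarrow e'_j$ performed for two values of $j$ at once, and by the double transpositions of the indices. It has order $32$. It acts faithfully on the character lattice $\mz^4$ of $\sT$ by signed permutations, and its elements other than $\pm1$ have trace $0$ there. Both $\sT$ and $\sW$ commute with each $x_i$ up to sign, so they preserve each $\sM_\eta$ and each $\cV_\eta$.

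\begin{lem}\label{lem:covariant}
Let $\Psi\colon\cV\to\sM_\eta$ be a polynomial map which is equivariant under $\sT$ and $\sW$. Assume that $\Psi^*=\Psi$, that $\Tr\Psi=0$, and that $\Psi^2=\psi$ is a nonzero element of $k[\cV]$. Then $\Psi=r\,x_i$ for some $r\in k[\cV]$ and some $i\in\{1,2,3\}$.
\end{lem}

\begin{proof}
Note that $\psi$ is invariant under $\sT$ and $\sW$, and that $\Psi^*\Psi=\psi$.

Suppose first that $\eta\neq0$. Then $\Psi$ maps $\Pi_1$ to $\Pi_m$ for some $m\neq1$. The corresponding $2\times2$ block $\beta$ satisfies $(\det\beta)^2=\psi^2$, so $\det\beta=\pm\psi$ in $k[\cV]$. Choose $l\notin\{1,m\}$. The element of $\sW$ which exchanges $e_j$ and $e'_j$ for $j=1,l$ changes the sign of $\det\beta$ and fixes $\psi$. This is a contradiction.

So $\eta=0$, and $\Psi$ preserves each plane. Since $\Psi$ is self-adjoint, its matrix on $\Pi_j$ has the form
\[\begin{pmatrix}r_j&p_j\\p'_j&r_j\end{pmatrix},\qquad\text{with}\quad r_jp_j=r_jp'_j=0,\quad r_j^2+p_jp'_j=\psi.\]
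The group $\sW$ permutes the polynomials $r_j$ transitively. If they are nonzero, then $p_j=p'_j=0$ and $r_j=\pm r_1$ for all $j$. As $\Tr\Psi=0$, exactly two of the four signs are negative, and $\Psi=r_1x_i$ for some $i$.

It remains to exclude the case where all $r_j$ vanish, so that $p_jp'_j=\psi$ for all $j$. Let $\pi$ run over the prime factors of $\psi$, up to scalars. Since $\sT$ is connected and fixes $\psi$, each $\pi$ is an eigenvector for $\sT$, with some weight $w(\pi)\in\mz^4$. Define $n(\pi)\in\mz^4$ by $n_j(\pi)=\ord_\pi(p_j)-\ord_\pi(p'_j)$. We make two observations.
\begin{enumerate}[(a)]
\item The sum of the coordinates of $w(\pi)$ is even, because $-1\in\sT$ acts trivially on $\cV$.
\item The coordinates of $n(\pi)$ all have the same parity, namely that of $\ord_\pi(\psi)$.
\end{enumerate}
The function $p_j/p'_j$ is a constant multiple of $\prod_\pi\pi^{n_j(\pi)}$, and $\sT$ acts on it by the character $\tau_j^4$. So $\sum_\pi n_j(\pi)w_j(\pi)=4$ for each $j$. In terms of the standard scalar product,
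\begin{equation}\label{eq:sixteen}
\sum_\pi\langle n(\pi),w(\pi)\rangle=16.
\end{equation}
The group $\sW$ permutes the primes $\pi$. It permutes the $p_j$ and $p'_j$ as it permutes the $e_j$ and $e'_j$, so both $n$ and $w$ are $\sW$-equivariant. We show that each orbit contributes a multiple of $32$ to \eqref{eq:sixteen}, which is the desired contradiction.

Consider $\pi$ with $w(\pi)\neq0$. Its stabilizer $S\subset\sW$ fixes $n(\pi)$ and $w(\pi)$. By (a) and (b), the product $\langle n(\pi),w(\pi)\rangle$ is even, so we are done if $|S|\leq2$. Assume $|S|\geq4$. We have $-1\notin S$, so by taking traces we see that the fixed space of $S$ in $\mathbb Q^4$ has dimension $4/|S|$. Hence $|S|=4$, the orbit has $8$ elements, and the fixed space is a line. The restriction of a fixed vector to one $S$-orbit of coordinates is again fixed. So the line is spanned by a vector $\xi$ with coordinates in $\{0,\pm1\}$ whose support is a single orbit, of size $m\in\{1,2,4\}$. Write $n(\pi)=\alpha\xi$ and $w(\pi)=\alpha'\xi$, with $\alpha,\alpha'\in\mz$. If $m<4$, then $\alpha$ is even by (b). If $m=1$, then $\alpha'$ is also even by (a). In all cases, $\langle n(\pi),w(\pi)\rangle=\alpha\alpha'm$ is divisible by $4$, and the orbit contributes a multiple of $32$.
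\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

Suppose $\cU$ contains a neat quadratic subalgebra. This subalgebra is generated by a symmetric element $x$ with $\Trd(x)=0$ and $x^2\in F^\times$. The polynomials that clear the denominators of $x$ form an $\SO$-stable principal ideal. Its generator is invariant, since $\SO$ has no nontrivial character. So we get an $\SO$-equivariant polynomial map $\Theta\colon\cV\to\sM$ with
\[\Theta^*=\Theta,\qquad\Tr\Theta=0,\qquad\Theta^2=\theta\in k[\cV]\setminus\{0\}.\]

\emph{Step 1: the lowest term.} For $v=\sum v_\eta$ in $\cV=\bigoplus\cV_\eta$, expand
\[\Theta\Bigl(\sum_\eta\lambda_1^{\eta_1}\lambda_2^{\eta_2}v_\eta\Bigr)=\sum_{m,n}\lambda_1^m\lambda_2^n\,\Theta_{mn}(v).\]
Each $\Theta_{mn}$ is equivariant under $\sT$ and $\sW$, because these groups preserve the $\cV_\eta$. Changing the sign of $\lambda_i$ amounts to conjugating the argument by $x_i$. So $\Theta_{mn}$ takes its values in $\sM_\eta$, where $\eta\equiv(m,n)\bmod2$. Let $\Psi$ be the first nonzero $\Theta_{mn}$ in the lexicographic order. Fix an integer $N>\deg\Theta$, and put $\delta_\lambda(v)=\sum\lambda^{N\eta_1+\eta_2}v_\eta$. Then, for some integer $e\geq0$,
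\begin{equation}\label{eq:lowest}
\Theta(\delta_\lambda v)=\lambda^e\,h_v(\lambda),\qquad h_v(0)=\Psi(v),\qquad h_v(1)=\Theta(v),
\end{equation}
where $h_v$ is a polynomial in $\lambda$. Its coefficients are self-adjoint of trace $0$, and its square is scalar. In particular $\Psi^*=\Psi$, $\Tr\Psi=0$, and $\Psi^2=\psi$ for some $\psi\in k[\cV]$.

\emph{Step 2: transport to $(P,q)$.} We use the notation of \S\ref{sub:test}. Call two isometries $\kappa,\kappa'\colon(k^8,q_0)\otimes\Omega_s\to(P,q)\otimes\Omega_s$ equivalent if $\det(\kappa^{-1}\kappa')=1$, and fix one of the two classes. As $q$ has trivial discriminant, this class is stable under $\Gamma_\Omega$. Conjugation by any $\kappa$ in the class transports $\Theta$ and $\theta$ to polynomial maps $\Theta_P$ and $\theta_P$ on $\End(P)^2\otimes\Omega_s$. By $\SO$-equivariance, these maps do not depend on $\kappa$. They are therefore defined over $\Omega$.

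Let $(y_1,y_2,y_3)$ be any ordering of the three elements
\[y/\sqrt a,\qquad y',\qquad yy'/\sqrt a.\]
They are commuting self-adjoint elements of square $1$, with $y_1y_2=y_3$, and their joint eigenspaces are orthogonal planes. So there is an isometry $\kappa$ with $\kappa x_j\kappa^{-1}=y_j$ for all $j$. Composing with a reflection of $\Pi_1$ if necessary, we may take $\kappa$ in the chosen class. The automorphisms $\Int(y_j)$ are defined over $\Omega$, so the transport of $\delta_\lambda$ by $\kappa$ is defined over $\Omega$. By \eqref{eq:lowest}, so are the transports of $h_v$, $\Psi$ and $\psi$. We denote the last two by $\Psi_P$ and $\psi_P$. Unlike $\Theta_P$ and $\theta_P$, they depend on the ordering.

Since $\Omega$ is infinite, there exists $v\in\End(P)^2$ such that $\theta_P(v)\neq0$, and $\Psi_P(v)\neq0$ for each of the six orderings. Fix such a $v$. We have $q(\Psi_P(v)\xi)=\psi_P(v)\,q(\xi)$ for all $\xi\in P$, and $q$ is anisotropic. Hence $\psi_P(v)\neq0$. Lemma~\ref{lem:path}, applied to the transport of $h_v$, now gives
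\begin{equation}\label{eq:class}
\theta_P(v)\in\psi_P(v)\,H\quad\text{for every ordering.}
\end{equation}

\emph{Step 3: conclusion.} Step 2 shows that $\psi\neq0$. By Lemma~\ref{lem:covariant}, we have $\Psi=r\,x_i$ for some index $i$, which depends only on $\Theta$. So for every ordering, the element $\Psi_P(v)$ of $\End(P)$ is an $\Omega_s$-multiple of $y_i$.

Choose an ordering with $y_i=y'$. Then $\Psi_P(v)\in\Omega^\times y'$, so $\psi_P(v)$ is a square, and $\theta_P(v)\in H$ by \eqref{eq:class}. Next, choose an ordering with $y_i=y/\sqrt a$. Then $\Psi_P(v)\in\Omega^\times y$, so $\psi_P(v)\in a\,\Omega^{\times2}$, and $\theta_P(v)\in aH$. It follows that $a\in H$, contrary to Lemma~\ref{lem:H}.

Hence $\cU$ has no neat quadratic subalgebra, and the generic triple is not quaternionic by Theorem~\ref{thm:explicit}.\qed

\section{Applications}\label{sec:app}

We keep the notation $k$, $F$ and $(\cU,\sigma)$ of \S\ref{sec:generic}. Let $(A_i,\sigma_i)$, for $i\in\{1,2,3\}$, be the members of the generic triple, with $A_1=\cU$.

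\begin{cor}\label{cor:stable}
Each $A_i$ is a division algebra, and contains no quadratic extension of $F$ and no quaternion $F$-algebra that is stable under $\sigma_i$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:explicit}, \ref{thm:structure} and~\ref{thm:generic}, each $A_i$ is a division algebra with no symmetric quadratic subfield. Suppose $\sigma_i$ acts nontrivially on a stable quadratic subfield. The centralizer of this subfield is then an algebra of degree $4$ with unitary involution. It contains a symmetric quadratic extension of $F$ by \cite[Thm.~7.4]{BGT}, a contradiction. Finally, a stable quaternion subalgebra contains a nonzero skew-symmetric element, which generates a stable quadratic subfield.
\end{proof}

In view of Theorem~\ref{thm:structure}(3), the algebra $(\cU,\sigma)$ acquires a neat quadratic subalgebra over extensions of degrees $2$ and $3$, although it has none over $F$.

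One might hope to describe the generic triple by means of some other semisimple subgroup, in place of the subgroup of type $4A_1$ that underlies a quaternionic datum. Our last result rules this out.

\begin{cor}\label{cor:group}
Let $G=\PGO^+(\cU,\sigma)$, an adjoint group of type $^1D_4$ over $F$. The group $G(F)$ is torsion-free, and the only connected semisimple $F$-subgroups of $G$ are $1$ and $G$.
\end{cor}

\begin{proof}
Let $g\notin F$ be a similitude with $g^l\in F^\times$, for some prime $l$. The field $F(g)$ has degree dividing $8$, and $F$ contains all roots of unity. This forces $l=2$. Then $\sigma(g)\in Fg^{-1}=Fg$, so $F(g)$ is a stable quadratic subfield, contrary to Corollary~\ref{cor:stable}. Hence $G(F)$ is torsion-free.

Let $S\neq1$ be a connected semisimple subgroup of $G$. Its simply connected cover $\widetilde S$ maps to $\Spin(\cU,\sigma)$, hence to each $\SO(A_i,\sigma_i)$, with finite kernel. The span of the image of $\widetilde S(F_s)$ descends to a noncommutative $\sigma_i$-stable division subalgebra $R\subset A_i$. We claim that $R=A_i$. The centre $Z$ of $R$ is stable and has degree $1$, $2$ or $4$. Degree $2$ is excluded by Corollary~\ref{cor:stable}. In degree $4$, the involution is the identity on $Z$, for otherwise its fixed field would be quadratic. Over $F_s$, the group $\widetilde S$ then maps to a product of four orthogonal groups of planes, which is impossible. So $Z=F$. If $R\neq A_i$, then $R$ or its centralizer is a stable quaternion algebra, which is again excluded. This proves the claim. The three representations of $\widetilde S$ are therefore absolutely irreducible.

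Suppose $\widetilde S$ has several simple factors over $F_s$. The first representation is then a tensor product of representations of these factors, of dimensions $(2,2,2)$ or $(2,4)$. The first case is impossible, since the representation would be symplectic. In the second case, the factor with a $2$-dimensional representation is defined over $F$. It generates a stable quaternion subalgebra of $A_1$, a contradiction.

So $\widetilde S$ is absolutely almost simple. Assume $S\neq G$. Then $\dim S<28$, so the centre of $\widetilde S$ has a cyclic character group. This centre acts on the three representations by characters $\chi_1,\chi_2,\chi_3$. It maps to the centre of $\Spin(\cU,\sigma)$, so $\chi_i^2=1$ and $\chi_1\chi_2\chi_3=1$. Hence $\chi_i=1$ for some $i$. Then $A_i$ is a Tits algebra of $\widetilde S$ for the trivial character, so it is split \cite[\S27.A]{KMRT}. This contradicts Corollary~\ref{cor:stable}.
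\end{proof}

\end{document}
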